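\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ha}{\mathbb H}
\newcommand{\M}{\mathbb M}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\mathrm E}
\newcommand{\di}{\,\mathrm d}
\newcommand{\p}{\boldsymbol p}
\newcommand{\q}{\boldsymbol q}
\newcommand{\sg}{\boldsymbol\sigma}
\newcommand{\ep}{\boldsymbol\varepsilon}
\newcommand{\br}{\boldsymbol\rho}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\be}{\boldsymbol\eta}
\newcommand{\bps}{\boldsymbol\psi}
\newcommand{\Th}{\boldsymbol\Theta}
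\newcommand{\bN}{\boldsymbol N}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\MM}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Sp}{\Sigma_{\rm p}}
\newcommand{\Sy}{\Sigma_{\rm y}}
\newcommand{\jm}[1]{[\![#1]\!]}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Per}{Per}

\title[Optimality conditions in elastoplastic topology optimization]{Optimality conditions for sharp and diffuse interfaces in quasistatic elastoplastic topology optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74C05, 74P10, 49Q10, 49K20}

\begin{document}

\begin{abstract}
The optimal shape of an elastoplastic body depends on its whole loading history. We consider the quasistatic topology optimization problem with kinematic hardening of Almi and Stefanelli and prove first-order optimality conditions at every local minimizer, both in the phase-field and in the sharp-interface case. The adjoint system includes a flow rule, sign conditions, and a balance law which provides the matching condition at moving plastic fronts. Strong stationarity is shown to fail in general and, for isotropic media, to hold for almost every volume force. We also pass to the sharp-interface limit in the optimality conditions. No time discretization or regularization is used.
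\end{abstract}

\maketitle

\section{Introduction}

A structural component which is loaded beyond its elastic range keeps a memory of past loads. Its design has therefore to be assessed along a whole evolution. Topology Optimization (TO) looks for the best distribution of material in a region $\Om\subset\R^n$, without prescribing its connectivity \cite{BS}. First-order optimality conditions are the main tool for recognizing such distributions. In plasticity they are hard to obtain, because the state does not depend smoothly on the design.

We study the model of Almi and Stefanelli \cite{AS}. The design is a \emph{phase} $z\colon\Om\to\R$, where $z=1$ marks the body and $z=0$ a compliant filler. The \emph{displacement} $u$ and the \emph{plastic strain} $\p$ solve
\begin{equation}\label{model}
\Div\sg+\ell(z)f=0,\qquad \sg=\C(z)(\e u-\p),\qquad \br:=\dev\sg-\ha(z)\p\in d(z)\,\partial|\dot\p|,
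\end{equation}
with $\p(0)=0$, a displacement $w$ prescribed on $\Gamma_D$, and a traction $g$ prescribed on $\Gamma_N$. Here $\C$, $\ha$, $d$, and $\ell$ are the \emph{elasticity tensor}, the \emph{hardening tensor}, the \emph{yield stress}, and the \emph{density}. The flow rule gives $\dot\p=\lambda\br$ with $\lambda=|\dot\p|/d(z)$. The TO problem consists in minimizing
\begin{equation}\label{target}
\J_\delta(z):=\int_0^T\!\Big(\int_\Om\ell(z)f\cdot\dot u\di x+\int_{\Gamma_N}g\cdot\dot u\di\mathcal H^{n-1}\Big)\di t+\MM_\delta(z),
\end{equation}
where $u$ solves \eqref{model} and the interfacial energy is
\[
\MM_\delta(z):=\int_\Om\frac\delta2|\nabla z|^2+\frac{z^2(1-z)^2}{2\delta}\di x\quad(\delta>0),\qquad \MM_0(z):=\frac16\Per(\{z=1\};\Om).
\]

Minimizers exist for all $\delta\ge0$ \cite{AS}. The main result of that paper, \cite[Theorem 6.4]{AS}, is an optimality system for $\delta>0$. It holds for those minimizers which are limits of minimizers of regularized time-discrete problems, and it contains neither an evolution law for the adjoint plastic strain nor sign conditions. The sharp-interface case $\delta=0$ is left open there.

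A formal computation indicates what one should aim at. The adjoint state $(\bar u,\bar\p)$ should be in equilibrium with the loads and, with $\bpi$ denoting the adjoint counterpart of $\br$, it should solve
\begin{equation}\label{formal}
-\dot{\bar\p}=\lambda\bpi+\theta\br,\quad \bar\p(T)=0,\qquad \bpi\cdot\br=0\ \text{ if }\lambda>0,\qquad\theta=0\ \text{ if }|\br|<d(z).
\end{equation}
One speaks of \emph{strong stationarity} if, in addition, $\bpi\cdot\br\ge0$ and $\theta\ge0$ on the \emph{biactive set} $\{|\br|=d(z),\ \lambda=0\}$.

Our main result is Theorem \ref{t.main}. It applies to \emph{every} $\delta\ge0$ and \emph{every local} minimizer. Given any splitting of the biactive set into two parts, it provides a weak solution of \eqref{formal} with $\bpi\cdot\br\ge0$ on one part and $\theta\ge0$ on the other. For $\delta=0$ the design equation balances the curvature of the interface with a tensor of Eshelby type. Nothing beyond finite perimeter is asked of the interface. The only additional assumption for $\delta=0$ is that $f$ is $H^1$ in space, while the isotropy, the Gr\"oger regularity, and the higher integrability of data used in \cite{AS} are dropped. The theorem also contains a balance law which is not visible in \eqref{formal}. It prevents $\bar\p$ from jumping across a regular front of plastic loading (Proposition \ref{p.front}).

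We then ask whether both sign conditions can be imposed on the whole biactive set. The answer is negative in general (Proposition \ref{p.counter}). For isotropic media it is positive for almost every volume force, simultaneously for all local minimizers (Theorem \ref{t.generic}). Finally, the adjoint equations and the design equation for inner variations pass to the limit as $\delta\to0$ (Theorem \ref{t.limit}).

The proof does not linearize the state equation. We construct many processes which obey the flow rule exactly and violate equilibrium slightly. A Lipschitz estimate compares them with the evolutions of competing designs, and the Hahn--Banach theorem produces the adjoint state. This is an exact penalization argument in the spirit of Clarke \cite{Clarke}.

Let us relate these results to earlier work. In linear elasticity, sharp-interface optimality conditions by inner variations and their phase-field approximation are due to Blank, Garcke, Hecht, and Rupprecht \cite{BGHR}. The incremental elastoplastic TO problem is treated in \cite{AS0}. Shape derivatives for regularized plasticity models are computed in \cite{DAJM,MAJ}, and \cite{DAJM} gives a formal computation for the unregularized quasistatic model.

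For the control of quasistatic plasticity by forces, Wachsmuth \cite{W3} proved weak stationarity by discretization and regularization. Brokate and Christof obtained a strong stationarity system for the scalar stop operator \cite{BC1} and showed that vectorial sweeping processes need not be directionally differentiable \cite{BC2}. Families of multipliers indexed by subsets of the biactive set are known in complementarity-constrained optimization under the name of A$_\forall$-stationarity, see Harder and Wachsmuth \cite{HW}. The system of \cite{BC1} is equivalent to the nonnegativity of all directional derivatives. We prove no such equivalence here, nor do we claim that the adjoint state is unique.

The paper is organized as follows.
\begin{itemize}\setlength\itemsep{0.4em}
\item[] {\bf Section \ref{s.setting}} collects notation and assumptions.
\item[] {\bf Section \ref{s.var}} introduces local minimizers and analyzes variations of the design.
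\item[] {\bf Section \ref{s.opt}} contains the optimality conditions and their consequence at plastic fronts.
\item[] {\bf Section \ref{s.strong}} deals with the validity and the failure of strong stationarity.
\item[] {\bf Section \ref{s.limit}} treats the limit $\delta\to0$.
\end{itemize}

\section{Setting of the problem}\label{s.setting}

Let $n\ge2$. We write $\M^n_S$ and $\M^n_D$ for symmetric and for symmetric trace-free matrices, and $\dev$ for the projection onto $\M^n_D$. A dot denotes full contraction, $(\nabla v)_{ij}=\partial_jv_i$, $\e v$ is the symmetric part of $\nabla v$, and $\odot$ is the symmetrized tensor product.

The set $\Om$ is a bounded connected Lipschitz domain, $\Gamma_D\subset\partial\Om$ is nonempty and relatively open, and $\Gamma_N=\partial\Om\setminus\Gamma_D$. We set
\begin{gather*}
V:=\{v\in H^1(\Om;\R^n):v=0\text{ on }\Gamma_D\},\qquad Q:=L^2(\Om;\M^n_D),\\
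X:=V\times Q,\qquad Y:=H^1(\Om;\R^n)\times Q.
\end{gather*}
Functions in $H^1(0,T;Q)$ are always taken to be absolutely continuous in $t$ for a.e.\ $x$.

The coefficients $\C,\ha,d,\ell$ are of class $C^1$ on $\R$ and constant on $(-\infty,0]$ and on $[1,+\infty)$. The tensors $\C(z)$ and $\ha(z)$ are symmetric and positive definite on $\M^n_S$ and $\M^n_D$, respectively, and $d>0$. The data
\[
f\in H^1(0,T;L^2(\Om;\R^n)),\quad g\in H^1(0,T;L^2(\Gamma_N;\R^n)),\quad w\in H^1(0,T;H^1(\Om;\R^n))
\]
vanish at $t=0$. These assumptions are always in force. Inner variations call for the further condition
\begin{equation}\label{F}
f\in H^1(0,T;H^1(\Om;\R^n)),
\end{equation}
which will be mentioned when it is used.

A \emph{system} is a triple $S=(a,d,L)$. Here $a$ is a symmetric bilinear form on $Y$, $d\in L^\infty(\Om)$, and $L\in H^1(0,T;H^1(\Om;\R^n)')$ with $L(0)=0$. We require that, for some $0<\alpha<\beta$,
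\begin{equation}\label{bounds}
\|a\|\le\beta,\qquad a(y,y)\ge\alpha\|y\|^2\ \text{ for all }y\in X,\qquad\alpha\le d\le\beta .
\end{equation}
The system of a measurable phase $z$ is given by $d=d(z)$ and
\begin{gather*}
a((u,\p),(v,\q))=\int_\Om\C(z)(\e u-\p)\cdot(\e v-\q)+\ha(z)\p\cdot\q\di x,\\
\langle L,v\rangle=\int_\Om\ell(z)f\cdot v\di x+\int_{\Gamma_N}g\cdot v\di\mathcal H^{n-1}.
\end{gather*}
By Korn's inequality, it fulfills \eqref{bounds} with constants independent of $z$.

\begin{definition}[Quasistatic evolution]
The \emph{evolution} of $S$ is the pair $(y,\br)\in H^1(0,T;Y\times Q)$, $y=(u,\p)$, which vanishes at $t=0$ and satisfies $u(t)-w(t)\in V$ and
\begin{gather}
a(y(t),(v,\q))+\int_\Om\br(t)\cdot\q\di x=\langle L(t),v\rangle\qquad\text{for all }(v,\q)\in X,\ t\in[0,T],\label{equil}\\
|\br|\le d,\qquad\br\cdot\dot\p=d\,|\dot\p|\qquad\text{a.e.\ in }(0,T)\times\Om.\label{flow}
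\end{gather}
\end{definition}

After subtracting $w$, this is a rate-independent problem in a Hilbert space with a coercive quadratic energy, a continuous sublinear dissipation, and an $H^1$ load vanishing at $t=0$. Such a problem has exactly one $H^1$ solution \cite{Han,MR}. For the system of a phase it is the evolution considered in \cite{AS}, and we write $\ep=\e u-\p$ and $\sg=\C(z)\ep$. From \eqref{flow} we get
\begin{equation}\label{orth}
\dot\p=\lambda\br\ \text{ with }\lambda:=|\dot\p|/d,\qquad\dot\br\cdot\dot\p=0\quad\text{a.e.},
\end{equation}
because $|\br(\cdot,x)|^2$ attains its maximum $d^2$ wherever $\lambda>0$.

\section{The Topology Optimization problem and its variations}\label{s.var}

Given a system, we define the linear \emph{work functional}
\[
\W(v):=\langle L(T),v(T)\rangle-\int_0^T\langle\dot L,v\rangle\di t .
\]
It equals $\int_0^T\langle L,\dot v\rangle\di t$ if $v$ is $H^1$ in time. Hence $\J_\delta(z)=\mathcal C(z)+\MM_\delta(z)$, where the \emph{compliance} $\mathcal C(z):=\W(u)$ is computed with the system of $z$. We write $\mathcal C(z;f)$ and $\J_\delta(z;f)$ if the volume force varies.

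For $\delta>0$ let $Z_\delta:=H^1(\Om)\cap L^4(\Om)$, with the distance of $H^1(\Om)$. Let $Z_0:=BV(\Om;\{0,1\})$, with the distance $\|z-z'\|_{L^1}+|\MM_0(z)-\MM_0(z')|$. These metric spaces are separable. A \emph{local minimizer} is a phase which minimizes $\J_\delta$ in one of its neighborhoods in $Z_\delta$. This includes $L^1$-local and global minimizers.

\subsection{Processes}
For a Hilbert space $B$, let $P(B)$ consist of all sums of a function in $H^1(0,T;B)$ vanishing at $0$ and of finitely many steps $c_i1_{[t_i,T]}$, with $c_i\in B$ and $t_i\in(0,T)$. For $r\in P(B)$ we denote by $\dot r$ the derivative of the $H^1$ part and by $[r](t)$ the jump at $t$. We use the norm
\[
\Var(r):=\int_0^T\|\dot r\|\di t+\sum_t\|[r](t)\|\ \ge\ \sup_t\|r(t)\|.
\]

\begin{definition}[Process]
A \emph{process} of $S$ is a triple $(u,\p,\br)$ with $u-w\in P(V)$, $\br\in P(Q)$, $\p\in H^1(0,T;Q)$, and $\p(0)=0$, which satisfies \eqref{flow}. Its \emph{residual} $r\in P(X')$ is the difference between the left- and the right-hand side of \eqref{equil}.
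\end{definition}

If $(y_1,\br_1)$ is the evolution of a system $S_1$, then $(y_1,d_2\br_1/d_1)$ is a process of any other system $S_2$, with residual
\begin{equation}\label{transfer}
\langle r,(v,\q)\rangle=(a_2-a_1)(y_1,(v,\q))+\int_\Om\Big(\frac{d_2}{d_1}-1\Big)\br_1\cdot\q\di x+\langle L_1-L_2,v\rangle .
\end{equation}
The classical continuous dependence estimate extends to processes.

\begin{lemma}[Lipschitz estimate]\label{l.lip}
Any two processes of $S$ satisfy
\[
\sup_t\|y_1(t)-y_2(t)\|\le\frac4\alpha\Var(r_1-r_2),\qquad|\W(u_1)-\W(u_2)|\le K\Var(r_1-r_2),
\]
where $K:=8\Var(L)/\alpha$.
\end{lemma}

\begin{proof}
Let $y=(u,\p)$, $\br$, and $r$ denote the differences, and set $e:=\frac12a(y,y)-\langle r,y\rangle$. By \eqref{flow} we have $\br\cdot\dot\p\ge0$. Between jumps this gives $\dot e=-\int_\Om\br\cdot\dot\p\di x-\langle\dot r,y\rangle\le-\langle\dot r,y\rangle$.

At a jump time $t$ the function $\p$ is continuous, and $u(t)$ minimizes
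\[
v\in V\mapsto\tfrac12a((v,\p(t)),(v,\p(t)))-\langle r(t),(v,\p(t))\rangle .
\]
Comparing with $u(t-)$ we get $[e](t)\le-\langle[r](t),y(t-)\rangle$. Therefore $e\le\Var(r)\sup\|y\|$, so that $\frac\alpha2\|y(t)\|^2\le2\Var(r)\sup\|y\|$. This is the first estimate. The second follows from $|\W(u)|\le2\Var(L)\sup\|u\|$.
\end{proof}

The next lemma is a variant of \cite[Proposition 4.1]{AS}. The use of \eqref{orth} for the convergence of rates follows \cite{W1}.

\begin{lemma}[Convergence of evolutions]\label{l.conv}
Let $S_k$ and $S$ fulfill \eqref{bounds} with common constants. Assume that $a_k(y,\cdot)\to a(y,\cdot)$ in $Y'$ for all $y\in Y$, that $d_k\to d$ in measure, and that $L_k\to L$ in $H^1(0,T;H^1(\Om;\R^n)')$. Then the evolutions converge strongly in $H^1(0,T;Y\times Q)$.
\end{lemma}

\begin{proof}
By \eqref{transfer} and dominated convergence, the residual of $(y,d_k\br/d)$ as a process of $S_k$ tends to $0$. Lemma \ref{l.lip} gives $y_k\to y$ uniformly in time.

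Set $x_k:=\dot y_k-(\dot w,0)$ and $l_k:=\dot L_k-a_k((\dot w,0),\cdot)$, and define $x$ and $l$ likewise. Then $l_k\to l$ in $L^2(0,T;X')$. We differentiate \eqref{equil} in time and use \eqref{orth} to get $a_k(x_k,x_k)=\langle l_k,x_k\rangle$ and $a(x,x)=\langle l,x\rangle$. Thus $x_k$ is bounded in $L^2(0,T;X)$ and converges weakly to $x$. Moreover,
\[
\int_0^Ta_k(x_k-x,x_k-x)\di t=\int_0^T\langle l_k,x_k\rangle-2a_k(x,x_k)+a_k(x,x)\di t\to0 .
\]
The convergence of $\br_k$ follows from \eqref{equil}.
\end{proof}

\subsection{Variations of the design}
Fix a phase $z$, with system $S$ and evolution $(y,\br)$. With any $\bar y=(\bar u,\bar\p)\in X$ we associate
\[
\bar\ep:=\e\bar u-\bar\p,\qquad\bar\sg:=\C(z)\bar\ep,\qquad\bpi:=\dev\bar\sg-\ha(z)\bar\p,
\]
so that $a(\bar y,(v,\q))=\int_\Om\bar\sg\cdot\e v-\bpi\cdot\q\di x$. We also define the following quantities, which are linear in $\bar y$ up to terms depending on the state only:
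\begin{align*}
G&:=\ell'(z)(f\cdot\dot u+\dot f\cdot\bar u)-\C'(z)\dot\ep\cdot\bar\ep-\ha'(z)\dot\p\cdot\bar\p-\frac{d'(z)}{d(z)}\,\dot\br\cdot\bar\p,\\
\Th&:=\nabla\dot u^\top\bar\sg+\nabla\bar u^\top\dot\sg+\big(\ell(z)(f\cdot\dot u+\dot f\cdot\bar u)-\dot\sg\cdot\e\bar u\big)\boldsymbol I,\\
b&:=\ell(z)(\nabla f^\top\dot u+\nabla\dot f^\top\bar u).
\end{align*}
The tensor $\Th$ is an adjoint version of the energy-momentum tensor of Eshelby \cite{Esh}.

Let $\xi\in C^\infty_c(\Om;\R^n)$ and let $\Phi_h:=\mathrm{id}+h\xi$, which is a diffeomorphism of $\Om$ for small $h>0$. Let $\varphi_h$ be bounded in $L^\infty(\Om)$ and converge in measure to $\varphi$ as $h\to0$. Let $\hat f\in H^1(0,T;H^1(\Om;\R^n))$ with $\hat f(0)=0$. If \eqref{F} fails, we only admit $\xi=0$ and omit $b$. We consider the phases and forces
\[
z_h:=(z+h\varphi_h)\circ\Phi_h^{-1},\qquad f_h:=f+h\hat f,
\]
and denote their evolution by $(u^h,\p^h,\br^h)$. Except in Section \ref{s.strong}, we take $\hat f=0$. Set
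\[
\langle\hat L,v\rangle:=\int_\Om\big(\varphi\,\ell'(z)f+\ell(z)(f\Div\xi+\nabla f\,\xi+\hat f)\big)\cdot v\di x .
\]

\begin{lemma}[Variation of the design]\label{l.var}
The triple
\[
(u_h,\p_h,\br_h):=\big(u^h\circ\Phi_h,\ \p^h\circ\Phi_h,\ d(z)\,(\br^h/d(z_h))\circ\Phi_h\big)
\]
is a process of $S$. Its residual $r_h$ satisfies $r_h/h\to\hat r$ in $H^1(0,T;X')$, where $\hat r$ depends linearly on $(\varphi,\xi,\hat f)$. Moreover,
\begin{equation}\label{expand}
\mathcal C(z_h;f_h)=\W(u_h)+h\int_0^T\langle\hat L,\dot u\rangle\di t+o(h),
\end{equation}
and, for a.e.\ $t$ and all $\bar y\in X$,
\begin{equation}\label{dens}
\langle\hat L,\dot u\rangle+\langle\dot{\hat r},\bar y\rangle=\int_\Om G\varphi+\Th\cdot\nabla\xi+b\cdot\xi+\ell(z)(\hat f\cdot\dot u+\dot{\hat f}\cdot\bar u)\di x .
\end{equation}
\end{lemma}

\begin{proof}
Let $J_h:=\det\nabla\Phi_h$ and let $\e_hv$ be the symmetric part of $\nabla v(\nabla\Phi_h)^{-1}$. A change of variables shows that $(u_h,\p_h,J_h\br^h\circ\Phi_h)$ is the evolution of the system $S_h$ given by $d_h=J_hd(z+h\varphi_h)$ and
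\begin{gather*}
a_h((u,\p),(v,\q))=\int_\Om J_h\big(\C(z+h\varphi_h)(\e_hu-\p)\cdot(\e_hv-\q)+\ha(z+h\varphi_h)\p\cdot\q\big)\di x,\\
\langle L_h,v\rangle=\int_\Om J_h\,\ell(z+h\varphi_h)(f_h\circ\Phi_h)\cdot v\di x+\int_{\Gamma_N}g\cdot v\di\mathcal H^{n-1}.
\end{gather*}
The difference quotients of the coefficients of $a_h$ and of $d_h$ are bounded in $L^\infty$ and converge in measure. Hence $(a_h-a)/h$ is bounded and converges pointwise, as an operator from $Y$ to $Y'$, to the form
\[
\hat a(y,\bar y)=\int_\Om\varphi\big(\C'(z)\ep\cdot\bar\ep+\ha'(z)\p\cdot\bar\p\big)+\big(\sg\cdot\bar\ep+\ha(z)\p\cdot\bar\p\big)\Div\xi-\big(\nabla u^\top\bar\sg+\nabla\bar u^\top\sg\big)\cdot\nabla\xi\di x .
\]
Likewise, $(d_h-d)/(hd_h)\to\kappa:=\varphi\,d'(z)/d(z)+\Div\xi$ boundedly in measure, and $(L_h-L)/h\to\hat L$ in $H^1(0,T;H^1(\Om;\R^n)')$. By Lemma \ref{l.conv}, the evolution of $S_h$ converges strongly to $(y,\br)$. Formula \eqref{transfer} with $S_1=S_h$ and $S_2=S$ now gives the first two assertions, with
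\[
\langle\hat r,\bar y\rangle=\langle\hat L,\bar u\rangle-\hat a(y,\bar y)-\int_\Om\kappa\,\br\cdot\bar\p\di x .
\]
Since $\mathcal C(z_h;f_h)=\int_0^T\langle L_h,\dot u_h\rangle\di t$, we get \eqref{expand}. Identity \eqref{dens} follows by collecting terms, because $\ha(z)\dot\p+\dot\br=\dev\dot\sg$ yields $\dot\sg\cdot\bar\ep+\ha(z)\dot\p\cdot\bar\p+\dot\br\cdot\bar\p=\dot\sg\cdot\e\bar u$.
\end{proof}

Let $\Om_z$ be the largest open subset of $\Om$ on which $z$ has a locally Lipschitz representative. For $z\in Z_0$ it is the union of the interiors of the two phases. Assume \eqref{F} and let $\xi\in C_c^\infty(\Om_z;\R^n)$. We may then choose
\begin{equation}\label{trivial}
\varphi_h=\frac{z\circ\Phi_h-z}h,\qquad\varphi=\nabla z\cdot\xi,\qquad\text{so that }z_h=z .
\end{equation}
Lemmas \ref{l.lip} and \ref{l.var} give $\sup_t\|y(t)\circ\Phi_h-y(t)\|\le Ch$. Taking $\xi$ constant on a ball, we recover the known interior regularity (compare \cite{AN})
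\begin{equation}\label{reg}
u(t)\in H^2_{\rm loc}(\Om_z),\qquad\p(t),\br(t)\in H^1_{\rm loc}(\Om_z),\qquad\text{uniformly in }t\in[0,T].
\end{equation}
On $\Om_z$ we can thus define $D_\xi\br:=d\,\xi_i\partial_i(\br/d)$ and the vector field $m$ given by $m\cdot\xi:=\bar\p\cdot D_\xi\br$.

\section{Optimality conditions}\label{s.opt}

\subsection{The optimality system}
We introduce the \emph{plastic set} and the \emph{yield set}
\[
\Sp:=\{\lambda>0\}\ \subset\ \Sy:=\{|\br|=d\}\ \subset\ [0,T]\times\Om .
\]
For a measurable set $\Sigma$ with $\Sp\subset\Sigma\subset\Sy$, let $\K(\Sigma)$ be the cone of all bounded $\be\in H^1(0,T;Q)$ such that $\be(0)=0$, $\br\cdot\be=0$ a.e.\ in $\Sigma$, and
\[
\text{for a.e.\ }x\in\Om:\qquad\br(t,x)\cdot\be(t,x)\le0\quad\text{for all $t$ with }(t,x)\in\Sy .
\]
The inner variation of the interfacial energy is
\begin{align*}
\partial\MM_\delta(z)[\xi]&:=\int_\Om\Big(\frac\delta2|\nabla z|^2+\frac{z^2(1-z)^2}{2\delta}\Big)\Div\xi-\delta\,(\nabla z\otimes\nabla z)\cdot\nabla\xi\di x\qquad(\delta>0),\\
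\partial\MM_0(z)[\xi]&:=\frac16\int_{\Om\cap\partial^*\{z=1\}}\Div\xi-(\nu\otimes\nu)\cdot\nabla\xi\di\mathcal H^{n-1},
\end{align*}
where $\nu$ is the outer normal to the reduced boundary, see \cite[Theorem 17.5]{Maggi}.

\begin{theorem}[Optimality for the TO problem]\label{t.main}
Let $\delta\ge0$ and assume \eqref{F} if $\delta=0$. Let $z\in Z_\delta$ be a local minimizer of $\J_\delta$, with evolution $(u,\p,\br)$. For every measurable $\Sigma$ with $\Sp\subset\Sigma\subset\Sy$ there exists an adjoint state $\bar y=(\bar u,\bar\p)\in L^\infty(0,T;X)$, of norm at most $K$, with the following properties.

\emph{(i) Adjoint equations.} For all $v\in V$ and almost everywhere,
\begin{gather}
\int_\Om\bar\sg(t)\cdot\e v\di x=\langle L(t),v\rangle,\label{A1}\\
\bpi\cdot\dot\p=0,\label{A2}\\
d^2\bar\p(t)-(\br(t)\cdot\bar\p(t))\br(t)=\int_t^Td\,|\dot\p|\,\bpi+(\br\cdot\bar\p)\dot\br+(\dot\br\cdot\bar\p)\br\di s .\label{A3}
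\end{gather}

\emph{(ii) Sign conditions.}
\begin{gather}
\bpi\cdot\br\ge0\quad\text{a.e.\ in }\Sigma,\label{S1}\\
\int_0^T\!\!\int_\Om\bar\p\cdot\dot\be-\lambda\,\bpi\cdot\be\di x\di t\le0\quad\text{for all }\be\in\K(\Sigma).\label{S2}
\end{gather}

\emph{(iii) Design equations.} If $\delta>0$, then for all $\varphi\in H^1(\Om)\cap L^\infty(\Om)$
\begin{equation}\label{D1}
\int_0^T\!\!\int_\Om G\varphi\di x\di t+\int_\Om\delta\nabla z\cdot\nabla\varphi+\frac{z(1-z)(1-2z)}\delta\,\varphi\di x=0 .
\end{equation}
If \eqref{F} holds, then for all $\xi\in C^\infty_c(\Om;\R^n)$
\begin{equation}\label{D2}
\int_0^T\!\!\int_\Om\Th\cdot\nabla\xi+b\cdot\xi\di x\di t+\partial\MM_\delta(z)[\xi]=0 .
\end{equation}

\emph{(iv) Balance law.} If \eqref{F} holds, then for all $\xi\in C^\infty_c(\Om_z;\R^n)$ and a.e.\ $s\in(0,T)$
\begin{equation}\label{B}
\int_\Om m(s)\cdot\xi\di x+\int_s^T\!\!\int_\Om\Th\cdot\nabla\xi+(b+G\nabla z)\cdot\xi\di x\di t=0 .
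\end{equation}
In particular, $\partial_tm+\Div\Th=b+G\nabla z$ in $\mathcal D'((0,T)\times\Om_z)$.
\end{theorem}

\begin{remark}
Equation \eqref{A3} is \eqref{formal} with $\theta$ eliminated, and \eqref{S2} is the weak form of $\theta\ge0$ on $\Sy\setminus\Sigma$. Suppose that $\delta=0$, that the interface is smooth, and that $\int_0^T\Th\di t$ is $C^1$ up to it from both sides. Then \eqref{D2} gives
\[
\frac16H=\nu\cdot\Big(\int_0^T\Th\di t\Big|_{z=0}-\int_0^T\Th\di t\Big|_{z=1}\Big)\nu
\]
on the interface, where $H$ is the tangential divergence of $\nu$.
\end{remark}

\begin{remark}
The adjoint system of \cite[Theorem 6.4]{AS} consists of \eqref{A1}, \eqref{A2}, \eqref{D1}, and one integral identity. The latter involves a field $\bar\p_0$ which occurs in no other condition, so it can always be met by the choice of that field. In the arXiv version of \cite{AS} the first term of $G$ is written with $\dot f\cdot u$ in place of $f\cdot\dot u$. Differentiation of \eqref{target} gives the form used here.
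\end{remark}

\begin{proof}[Proof of Theorem \ref{t.main}]
\emph{Step 1: competing designs.} Let $(\varphi,\xi)$ be as in (iii), with $\varphi=0$ if $\delta=0$ and $\xi=0$ if \eqref{F} fails. These pairs form a linear space. We apply Lemma \ref{l.var} with $\varphi_h=\varphi$. Then $z_h\to z$ in $Z_\delta$, and $h\mapsto\MM_\delta(z_h)$ is differentiable at $0$. Its derivative $\MM'(\varphi,\xi)$ is the sum of $\partial\MM_\delta(z)[\xi]$ and, if $\delta>0$, of the last integral in \eqref{D1}. Local minimality and \eqref{expand} give
\begin{equation}\label{lower}
\liminf_{h\to0}\frac{\W(u_h)-\W(u)}h\ge-\hat\jmath,\qquad\hat\jmath:=\MM'(\varphi,\xi)+\int_0^T\langle\hat L,\dot u\rangle\di t .
\end{equation}
The pair $(\hat r,\hat\jmath)$ is linear in $(\varphi,\xi)$.

\smallskip
\emph{Step 2: comparison processes.} Consider the convex cone of all $(v,\vartheta,\be,\zeta)$ such that, for some $c>0$,
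\begin{itemize}
\item $v\in P(V)$;
\item $\vartheta\in L^2((0,T)\times\Om)$, $\vartheta=0$ outside $\Sigma$, and $\vartheta\ge-c\lambda$;
\item $\be\in P(Q)$ is bounded, $\br\cdot\be=0$ a.e.\ in $\Sigma$, and $\br\cdot\be\le c(d^2-|\br|^2)$ a.e.;
\item $\zeta$ is a finite sum of steps $\xi_i1_{[t_i,T]}$ with $\xi_i\in C^\infty_c(\Om_z;\R^n)$ and $t_i\in(0,T)$, and $\zeta=0$ if \eqref{F} fails.
\end{itemize}
Fix such a quadruple and define
\[
\tilde u_h:=u+hv,\qquad\tilde\br_h:=\frac{\br+h\be}{(1+h^2|\be|^2/d^2)^{1/2}},\qquad\tilde\p_h(t):=\int_0^t(\lambda+h\vartheta)\tilde\br_h\di s .
\]
We have
\[
|\tilde\br_h|^2-d^2=\frac{|\br|^2-d^2+2h\,\br\cdot\be}{1+h^2|\be|^2/d^2}.
\]
If $2hc\le1$, this is nonpositive and vanishes on $\Sigma$, while $\lambda+h\vartheta$ is nonnegative and vanishes outside $\Sigma$. Hence $(\tilde u_h,\tilde\p_h,\tilde\br_h)$ is a process. The normalizing factor is $1+O(h^2)$ and its time derivative is bounded by $Ch^2|\dot\be|$. Therefore, in the norm $\Var$,
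\begin{equation}\label{quot}
\frac1h\big((\tilde u_h,\tilde\p_h,\tilde\br_h)-(u,\p,\br)\big)\to(v,\q,\be),\qquad\q(t):=\int_0^t\vartheta\br+\lambda\be\di s .
\end{equation}

Next, let $\Psi_h(t):=\mathrm{id}+h\zeta(t)$ and define, for a generic triple,
\[
\mathcal T_h(u',\p',\br')(t):=\Big(u'(t)\circ\Psi_h(t),\ \int_0^t\dot\p'(s)\circ\Psi_h(s)\di s,\ d\,\big(\br'(t)/d\big)\circ\Psi_h(t)\Big).
\]
The linear maps $\mathcal T_h$ send processes to processes. Since $\zeta$ has finitely many jumps, they are uniformly bounded for the norm $\Var$ and converge pointwise to the identity.

We compute the residual of $\mathcal T_h(u,\p,\br)$. Between the jumps of $\zeta$, its time derivative is that of the residual in Lemma \ref{l.var} for the variation \eqref{trivial} with $\xi=\zeta(t)$. By \eqref{reg}, its jump at time $t$, divided by $h$, converges in $X'$ to the functional
\begin{equation}\label{jump}
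(v',\q')\mapsto a\big((\nabla u(t)[\zeta](t),0),(v',\q')\big)+\int_\Om D_{[\zeta](t)}\br(t)\cdot\q'\di x .
\end{equation}
This residual is therefore $hR_\zeta+o(h)$ in $P(X')$, with $R_\zeta$ linear in $\zeta$. Again by \eqref{reg}, $(u\circ\Psi_h-u)/h\to\nabla u\,\zeta$ in $V$, boundedly and for every $t$.

Combining this with \eqref{quot}, the process $\mathcal T_h(\tilde u_h,\tilde\p_h,\tilde\br_h)$ has residual $hR+o(h)$ and work $\W(u)+h\W(v+\nabla u\,\zeta)+o(h)$, where
\[
\langle R,(v',\q')\rangle:=a((v,\q),(v',\q'))+\int_\Om\be\cdot\q'\di x+\langle R_\zeta,(v',\q')\rangle
\]
is linear in $(v,\vartheta,\be,\zeta)$.

\smallskip
\emph{Step 3: separation.} We apply Lemma \ref{l.lip} to the processes of Steps 1 and 2, divide by $h$, and use \eqref{lower}. This gives $K\Var(r)+j\ge0$ for all $(r,j)$ in the convex cone
\[
\mathcal G:=\big\{\big(\hat r-R,\ \hat\jmath+\W(v+\nabla u\,\zeta)\big)\big\}\subset P(X')\times\R .
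\]
The functional $N(r'):=\inf\{K\Var(r'+r)+j:(r,j)\in\mathcal G\}$ is thus sublinear, with $|N|\le K\Var$. By the Hahn--Banach theorem there is a linear $\Pi\le N$. It satisfies $|\Pi|\le K\Var$, and $\Pi(-r)\le N(-r)\le j$ on $\mathcal G$. As the pairs $(\hat r,\hat\jmath)$ form a linear space, we conclude that
\begin{equation}\label{sep}
\Pi(\hat r)+\hat\jmath=0,\qquad\Pi(R)\le\W(v+\nabla u\,\zeta).
\end{equation}
Since $L^1(0,T;X')'=L^\infty(0,T;X)$, there are $\bar y\in L^\infty(0,T;X)$ of norm at most $K$ and, for each $t\in(0,T)$, an element $y^*(t)=(u^*(t),\p^*(t))\in X$ such that
\[
\Pi(r)=\int_0^T\langle\dot r,\bar y\rangle\di t+\sum_t\langle[r](t),y^*(t)\rangle .
\]
The equality in \eqref{sep} and \eqref{dens} prove (iii).

\smallskip
\emph{Step 4: proof of} (i) \emph{and} (ii). If $\zeta=0$ and $v,\be$ have no jumps, the inequality in \eqref{sep} reads
\[
\int_0^T\!\!\int_\Om\bar\sg\cdot\e\dot v-\vartheta\,\bpi\cdot\br+\bar\p\cdot\dot\be-\lambda\,\bpi\cdot\be\di x\di t\le\int_0^T\langle L,\dot v\rangle\di t .
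\]
Varying $v$ alone gives \eqref{A1}. Indicator functions $\vartheta$ of subsets of $\Sigma$ give \eqref{S1}, and then $\vartheta=-\lambda$ gives \eqref{A2}.

Let $\bps=\chi(t)\bps_0(x)$ with $\chi\in C^1([0,T])$, $\chi(0)=0$, and $\bps_0\in L^\infty(\Om;\M^n_D)$. Set $\be:=d^2\bps-(\br\cdot\bps)\br$. Since $\br\cdot\be=(\br\cdot\bps)(d^2-|\br|^2)$, both $\be$ and $-\be$ are admissible. Using \eqref{A2} we obtain
\[
\int_0^T\!\!\int_\Om\big(d^2\bar\p-(\br\cdot\bar\p)\br\big)\cdot\dot\bps\di x\di t=\int_0^T\!\!\int_\Om\big(d^2\lambda\bpi+(\br\cdot\bar\p)\dot\br+(\dot\br\cdot\bar\p)\br\big)\cdot\bps\di x\di t,
\]
which is \eqref{A3}.

So far \eqref{S2} is known for the jump-free fields $\be$ of Step 2. We extend it by a truncation of the kind used for obstacle problems \cite{Mignot}. Given $\be\in\K(\Sigma)$ and $\gamma>0$, set
\[
\be_\gamma:=\be-2\min\{(\br\cdot\be)^+,\gamma\}\,\br/d^2 .
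\]
For a.e.\ $x$, the times at which $\br\cdot\be\ge\gamma$ or $2|\br|^2\le d^2$ form a compact set on which $|\br|<d$. At all other times $\br\cdot\be_\gamma\le0$. Hence the sets
\[
O_j:=\{x\in\Om:\ \br\cdot\be_\gamma\le j(d^2-|\br|^2)\text{ for all }t\}
\]
increase to $\Om$ up to a null set, and $1_{O_j}\be_\gamma$ is admissible in Step 2. We let $j\to\infty$ and then $\gamma\to0$. The time derivative of $\min\{(\br\cdot\be)^+,\gamma\}$ is $\partial_t(\br\cdot\be)1_{\{0<\br\cdot\be<\gamma\}}$, so that $\be_\gamma\to\be$ in $H^1(0,T;Q)$ and uniformly. This proves \eqref{S2}.

\smallskip
\emph{Step 5: proof of} (iv). Let $s\in(0,T)$ be a Lebesgue point of $\bar\p\colon(0,T)\to Q$. Let $\xi\in C^\infty_c(\Om_z;\R^n)$, and let $\hat r$ and $\hat L$ correspond to \eqref{trivial}. We use \eqref{sep} with $\vartheta=0$, $\be=0$, and
\[
\zeta=\pm\xi\,1_{[s,T]},\qquad v=\mp\nabla u(s)\xi\,1_{[s,T]} .
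\]
The jump of $v$ cancels the first term in \eqref{jump}, and we get
\begin{multline*}
\int_s^T\langle\dot{\hat r},\bar y\rangle\di t+\int_\Om D_\xi\br(s)\cdot\p^*(s)\di x\\
=\langle L(T),\nabla u(T)\xi\rangle-\langle L(s),\nabla u(s)\xi\rangle-\int_s^T\langle\dot L,\nabla u\,\xi\rangle\di t .
\end{multline*}
Here $\hat L$ has density $\Div(\ell(z)f\otimes\xi)$. Integrating by parts in space and then in time, the right-hand side equals $-\int_s^T\langle\hat L,\dot u\rangle\di t$. By \eqref{dens}, we obtain \eqref{B} with $\p^*(s)$ in place of $\bar\p(s)$.

It remains to compare these two fields. Let $\be_0:=d^2\bps_0-(\br\cdot\bps_0)\br$ with $\bps_0\in L^\infty(\Om;\M^n_D)$. Using \eqref{sep} with $\be=\pm1_{[s,T]}\be_0$ alone gives
\[
\int_s^T\!\!\int_\Om\bar\p\cdot\dot\be_0-\lambda\,\bpi\cdot\be_0\di x\di t+\int_\Om\p^*(s)\cdot\be_0(s)\di x=0 .
\]
If we replace $1_{[s,T]}$ by $\min\{(t-s)^+/\gamma,1\}$ and let $\gamma\to0$, we get the same identity with $\bar\p(s)$ in place of $\p^*(s)$. As $\bps_0$ is arbitrary, the difference $\q_0:=\p^*(s)-\bar\p(s)$ satisfies $d^2\q_0=(\br(s)\cdot\q_0)\br(s)$. Hence $\q_0=0$ where $|\br(s)|<d$. On $\{|\br(s)|=d\}$ it is parallel to $\br(s)$, and there $\br\cdot D_\xi\br=\frac12d^2\,\xi\cdot\nabla|\br/d|^2=0$ a.e. Thus $\q_0\cdot D_\xi\br(s)=0$ a.e., and \eqref{B} follows.
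\end{proof}

\subsection{The adjoint state at a plastic front}
Conditions \eqref{A3} and \eqref{S2} do not detect a jump of $\bar\p$ parallel to $\br$ at the instant when a material point starts to flow. The balance law excludes such a jump wherever the plastic zone advances regularly. No regularity of the adjoint state is needed for this.

\begin{proposition}[Matching condition]\label{p.front}
Assume \eqref{F}. Let $\omega\subset\Om$ be a ball, let $\tau\in C^\infty(\omega)$ with $\nabla\tau\ne0$ everywhere, and let $\mathcal U:=\{(t,x):x\in\omega,\ |t-\tau(x)|<h_0\}\subset(0,T)\times\Om$. Suppose that $z$ and $f$ are smooth in $\mathcal U$, and that $u$ and $\p$ are smooth on either side of the front $\{t=\tau(x)\}$, up to the front. Suppose that $\dot\p=0$ before the front, and that $|\br|=d$ and $\br\cdot\dot\br^->0$ on it, where $\dot\br^-$ is the trace from earlier times.

Then every $\bar y\in L^\infty(0,T;X)$ fulfilling \eqref{A1}--\eqref{A3} and \eqref{B} satisfies
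\[
\frac1h\int_0^h\bar\p(\tau(x)+s,x)-\bar\p(\tau(x)-s,x)\di s\to0\quad\text{in }\mathcal D'(\omega)\text{ as }h\to0 .
\]
\end{proposition}

\begin{proof}
For $\psi\in L^1_{\rm loc}(\mathcal U)$ set $\psi^\pm(x):=h^{-1}\int_0^h\psi(\tau(x)\pm s,x)\di s$ and $\jm\psi:=\psi^+-\psi^-$. For piecewise smooth functions the same symbols denote traces and jumps. We write $\approx$ for equality up to terms tending to $0$ in $\mathcal D'(\omega)$. This relation is preserved by multiplication with smooth functions of $x$.

We use two rules. First, $(c\psi)^\pm\approx c^\pm\psi^\pm$ if $c$ is piecewise smooth, because $c-c^\pm=O(h)$ in a layer whose measure tends to $0$. Second, if $\psi$, $j$, and $\partial_t\psi+\Div j$ are locally integrable, then $\jm\psi\approx\jm j\cdot\nabla\tau$. This follows by testing with $\phi(x)(1-|t-\tau(x)|/h)^+$, $\phi\in C_c^\infty(\omega)$.

We apply the second rule to $\partial_i\bar u\in L^2$, to $\partial_i\partial_j\bar u=\partial_j\partial_i\bar u$, to \eqref{A1}, and to \eqref{A3}. We find
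\[
\jm{\bar u}\approx0,\qquad\jm{\nabla\bar u}\approx\bar c_h\otimes\nabla\tau,\qquad\jm{\bar\sg}\nabla\tau\approx0,\qquad\jm{\bar\p}\approx\theta_h\br,
\]
where $\bar c_h:=\jm{\nabla\bar u}\nabla\tau/|\nabla\tau|^2$ and $\theta_h:=\br\cdot\jm{\bar\p}/d^2$. In the same way, $\jm{\dot u}=0$, $\jm{\nabla\dot u}=c\otimes\nabla\tau$ with $c$ smooth, and $\jm{\dot\sg}\nabla\tau=0$. By the first rule,
\begin{gather*}
\jm{\nabla\dot u^\top\bar\sg}\nabla\tau\approx(\jm{\e\dot u}\cdot\bar\sg^+)\nabla\tau,\qquad\jm{\nabla\bar u^\top\dot\sg}\nabla\tau\approx(\jm{\e\bar u}\cdot\dot\sg^-)\nabla\tau,\\
\jm{\dot\sg\cdot\e\bar u}\approx\jm{\dot\sg}\cdot(\e\bar u)^++\dot\sg^-\cdot\jm{\e\bar u}.
\end{gather*}
The symmetry of $\C$ and $\ha$ then gives
\[
\jm\Th\nabla\tau\approx\big(\jm{\e\dot u}\cdot\bar\sg^+-\jm{\dot\sg}\cdot(\e\bar u)^+\big)\nabla\tau=\big(\jm{\dot\p}\cdot\bpi^+-\jm{\dot\br}\cdot\bar\p^+\big)\nabla\tau\approx-(\jm{\dot\br}\cdot\bar\p^+)\nabla\tau,
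\]
where the last step uses $\dot\p^-=0$ and \eqref{A2}.

On the front, $\br$ is continuous and $|\br/d|=1$. Differentiating along the front, we get $\jm{D_\xi\br}=-(\xi\cdot\nabla\tau)\jm{\dot\br}$ and $\br\cdot(D_\xi\br)^-=-(\xi\cdot\nabla\tau)\,\br\cdot\dot\br^-$. Hence
\[
\jm m\approx-\big(\jm{\dot\br}\cdot\bar\p^++\theta_h\,\br\cdot\dot\br^-\big)\nabla\tau .
\]
The second rule applied to \eqref{B} gives $\jm m\approx\jm\Th\nabla\tau$. Thus $\theta_h(\br\cdot\dot\br^-)\nabla\tau\approx0$, so that $\theta_h\approx0$ and $\jm{\bar\p}\approx0$.
\end{proof}

\section{Strong stationarity}\label{s.strong}

Condition \eqref{S1} is strongest for $\Sigma=\Sy$, and \eqref{S2} is strongest for $\Sigma=\Sp$. Theorem \ref{t.main} provides each of the two, possibly with different adjoint states.

\begin{definition}[Strong stationarity]
A phase $z\in Z_\delta$ is \emph{strongly stationary} if a single $\bar y\in L^\infty(0,T;X)$ satisfies (i), (iii), and (iv) of Theorem \ref{t.main}, together with \eqref{S1} for $\Sigma=\Sy$ and \eqref{S2} for $\Sigma=\Sp$.
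\end{definition}

By Theorem \ref{t.main}, a local minimizer is strongly stationary whenever $\Sy\setminus\Sp$ is negligible. This is a condition on the unknown solution. It can be replaced by a generic condition on the data. Let
\[
\mathcal F:=\{f\in H^1(0,T;H^1(\Om;\R^n)):f(0)=0\}.
\]
A subset of $\mathcal F$ is \emph{Gaussian null} if it is negligible for every nondegenerate Gaussian measure. Its complement is then dense.

\begin{theorem}[Strong stationarity for almost every load]\label{t.generic}
Let $\C$ be isotropic and $\ell>0$, and fix $\delta\ge0$, $g$, and $w$. For all $f\in\mathcal F$ outside a Gaussian null set, every local minimizer of $\J_\delta(\cdot\,;f)$ is strongly stationary.
\end{theorem}

The proof combines adjoint states along fine laminates. Their direction is given by the next lemma.

\begin{lemma}\label{l.dir}
For every evolution there is $e\in\R^n\setminus\{0\}$ such that, for a.e.\ $x$, we have $\br(t,x)e\ne0$ for all $t$ with $(t,x)\in\Sy$.
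\end{lemma}

\begin{proof}
Fix $x$ such that the curve $\br(\cdot,x)$ has finite length. Its points of modulus $d(x)$ can be covered by $O(1/h)$ balls of radius $h$, centered at matrices $\br_i\in\M^n_D$ of modulus $d(x)$. Being trace-free, each $\br_i$ has two eigenvalues of modulus at least $d(x)/((n-1)\sqrt n)$. Hence $\{|e|\le1:|\br_ie|\le h\}$ has measure $O(h^2)$. The vectors of the unit ball which violate the claim at $x$ thus form a set of measure $O(h)$ for every $h$, that is, a null set.

The violating pairs $(x,e)$ are the zeros of the measurable function
\begin{equation}\label{gap}
\varrho(x,e):=\min_{t\in[0,T]}\big(|\br(t,x)e|+d(x)-|\br(t,x)|\big).
\end{equation}
We conclude by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.generic}]
\emph{Step 1: a common adjoint displacement.} We use the classical relation between multipliers and derivatives of value functions, see \cite{Clarke}. Let $(B_i)$ be a countable base of nonempty open subsets of $Z_\delta$ and set $\mathcal V_i(f):=\inf_{z\in B_i}\J_\delta(z;f)$.

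Lemma \ref{l.lip}, applied to an evolution and to the process $(w,0,0)$, bounds $\sup_t\|y(t)\|$ uniformly in $z$ and locally uniformly in $f$. By the same lemma and \eqref{transfer}, $\mathcal C(z;\cdot)$ is then bounded and Lipschitz on bounded sets, uniformly in $z$. So each $\mathcal V_i$ is finite and locally Lipschitz. A locally Lipschitz real function on a separable Banach space is G\^ateaux differentiable outside a Gaussian null set \cite{Phelps}. We may therefore assume that all $\mathcal V_i$ are G\^ateaux differentiable at $f$.

Let $z$ be a local minimizer. It minimizes $\J_\delta(\cdot\,;f)$ in some $B_i\ni z$. For $\hat f\in\mathcal F$ and small $h$ we have
\[
\J_\delta(z_h;f+h\hat f)\ge\mathcal V_i(f+h\hat f)=\J_\delta(z;f)+h\,\mathcal V_i'(f)\hat f+o(h).
\]
Hence \eqref{lower} holds for all triples $(\varphi,\xi,\hat f)$, with $\hat\jmath$ replaced by $\hat\jmath-\mathcal V_i'(f)\hat f$. The rest of the proof of Theorem \ref{t.main} is unchanged. For every $\Sigma$ it gives an adjoint state which, by \eqref{dens}, also satisfies
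\[
\int_0^T\!\!\int_\Om\ell(z)(\hat f\cdot\dot u+\dot{\hat f}\cdot\bar u)\di x\di t=\mathcal V_i'(f)\hat f\qquad\text{for all }\hat f\in\mathcal F .
\]
Since $\ell>0$, this determines $\bar u$. In particular, $\bar u$ does not depend on $\Sigma$.

\smallskip
\emph{Step 2: lamination.} Take $e$ from Lemma \ref{l.dir}. Let $\chi$ be $1$-periodic, with $\chi=1$ on $[0,\frac12)$ and $\chi=-1$ on $[\frac12,1)$, and set $\chi_k(x):=\chi(k\,e\cdot x)$. Let $(\bar u,\bar\p_k)$ be the adjoint state of Step 1 for
\[
\Sigma_k:=\Sp\cup(\Sy\cap\{\chi_k=1\}).
\]
Along a subsequence, $\bar\p_k\rightharpoonup\bar\p$ and $\chi_k\bar\p_k\rightharpoonup\tilde\p$ weakly$^*$ in $L^\infty(0,T;Q)$. By isotropy, $\C(z)$ acts on $\M^n_D$ as multiplication by some $2\mu(z)>0$. Since $\chi_k\rightharpoonup0$ weakly$^*$ and $\bar u$ is fixed,
\[
\chi_k\bar\sg_k\rightharpoonup-2\mu(z)\tilde\p,\qquad\chi_k\bpi_k\rightharpoonup\tilde\bpi:=-2\mu(z)\tilde\p-\ha(z)\tilde\p .
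\]
We claim that $\tilde\p=0$.

Let $\Lambda$ be a periodic primitive of $\chi$ and $\phi\in C^\infty_c(\Om;\R^n)$. We test \eqref{A1} with $v_k=k^{-1}\Lambda(k\,e\cdot x)\phi$. As $v_k\to0$ uniformly and $\e v_k=\chi_k\,\phi\odot e+O(1/k)$, we obtain
\begin{equation}\label{kernel}
\tilde\p\,e=0\quad\text{a.e.}
\end{equation}

Next, let $O$ be a measurable subset of $\{\varrho(\cdot,e)\ge1/j\}$, see \eqref{gap}, and let $\bps\in C^1([0,T];\M^n_D)$ with $\bps(0)=0$. Set
\[
\boldsymbol A:=\frac{\dev((\br e)\odot e)}{\max\{|\br e|,1/j\}^2},\qquad\be:=1_O\big(\bps-(\br\cdot\bps)\boldsymbol A\big).
\]
For $x\in O$ we have $\br\cdot\boldsymbol A=1$ at all yield times. Thus $\br\cdot\be=0$ on $\Sy$, and $\pm\chi_k\be\in\K(\Sigma_k)$. We pass to the limit in \eqref{S2}. The time derivative of $(\br\cdot\bps)\boldsymbol A$ has the form $\dev(c\odot e)$, so it is orthogonal to $\tilde\p$ by \eqref{kernel}. We are left with
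\[
\int_O\int_0^T\tilde\p\cdot\dot\bps-\lambda\big(\tilde\bpi-(\tilde\bpi\cdot\boldsymbol A)\br\big)\cdot\bps\di t\di x=0 .
\]
For a.e.\ $x$ with $\varrho(x,e)\ge1/j$ it follows that $\tilde\p(t)=\int_t^T\lambda(\tilde\bpi-(\tilde\bpi\cdot\boldsymbol A)\br)\di s$. Hence $|\tilde\p(t)|\le C_j\int_t^T\lambda|\tilde\p|\di s$, and Gronwall's lemma gives $\tilde\p(\cdot,x)=0$. Letting $j\to\infty$ proves the claim.

\smallskip
\emph{Step 3: conclusion.} By Step 2, $(1\pm\chi_k)(\bar\p_k,\bpi_k)\rightharpoonup(\bar\p,\bpi)$ for both signs. We have $(1+\chi_k)\bpi_k\cdot\br\ge0$ on $\Sy$, which gives \eqref{S1} for $\Sy$. If $\be\in\K(\Sp)$, then $(1-\chi_k)\be\in\K(\Sigma_k)$, which gives \eqref{S2} for $\Sp$. The remaining conditions are affine in $\bar y$ and, once integrated against test functions, pass to the weak$^*$ limit.
\end{proof}

The exceptional set in Theorem \ref{t.generic} cannot be removed.

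\begin{proposition}[Failure of strong stationarity]\label{p.counter}
Let $n=2$, $\Om=\{1<|x|<2\}$, $\Gamma_D=\{|x|=1\}$, $T=3$, and $w=0$. Let $\C(1)$ and $\ha(1)$ act as the identity on $\M^2_D$, and let $d(1)=\ell(1)=1$. There are loads $f\in\mathcal F$ and $g$ for which $z\equiv1$ is not strongly stationary for any $\delta\ge0$. For these loads, $z\equiv1$ is
\begin{itemize}
\item[(a)] a strict local minimizer for $\delta>0$, if the coefficients are of class $C^3$;
\item[(b)] a strict local minimizer for $\delta=0$, if their values at $0$ and $1$ are close enough;
\item[(c)] a global minimizer for all $\delta\ge0$, if they are constant.
\end{itemize}
\end{proposition}

\begin{proof}
In polar coordinates set $\bN:=\sqrt2\,e_r\odot e_\theta$ and $U:=\sqrt2\,r\log r\,e_\theta$. Then $U\in V$, $\e U=\bN\in\M^2_D$, and $|\bN|=1$. Let $\gamma$ be the piecewise affine function with values $0,3,1,1$ at $t=0,1,2,3$. We choose $f=-\gamma\Div\bN$ and $g=\gamma\bN e_r$. For $z\equiv1$ this gives $\langle L,v\rangle=\gamma\int_\Om\bN\cdot\e v\di x$, and the evolution is
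\[
\p=\varpi\bN,\qquad u=(\gamma+\varpi)U,\qquad\br=(\gamma-\varpi)\bN,\qquad\varpi(t):=\min\{(3t-1)^+,2\}.
\]
On $(2,3)\times\Om$ we have $\br=-\bN$ and $\lambda=0$.

Suppose that $z\equiv1$ is strongly stationary. Then \eqref{S1} gives $\bpi\cdot\bN\le0$ on $(2,3)\times\Om$. Condition \eqref{S2} with $\be=(t-2)^+\bN\in\K(\Sp)$ gives $\int_2^3\!\int_\Om\bar\p\cdot\bN\di x\di t\le0$. On the other hand, $\bpi+\bar\p=\dev\bar\sg$, so that \eqref{A1} with $v=U$ yields
\[
\int_2^3\!\!\int_\Om(\bpi+\bar\p)\cdot\bN\di x\di t=|\Om|>0,
\]
a contradiction.

Assertion (c) is clear. For the others, let $\Delta(z)$ be the sum of the distances of $\C(z),\ha(z),d(z),\ell(z)$ from their values at $1$. The rates of the above evolution and $\dot f$ are bounded. Hence \eqref{transfer} and Lemma \ref{l.lip} give
\[
|\mathcal C(z)-\mathcal C(1)|\le C\|\Delta(z)\|_{L^2}.
\]
In case (a) we have $\Delta(z)\le C|1-z|^3$, because the coefficients are constant on $[1,+\infty)$. By the Sobolev embedding, $\J_\delta(z)-\J_\delta(1)\ge c\|1-z\|_{H^1}^2-C\|1-z\|^3_{H^1}$ with $c>0$. In case (b), let $|\{z=0\}|\le|\Om|/2$. The relative isoperimetric inequality gives $\|\Delta(z)\|_{L^2}=\Delta(0)|\{z=0\}|^{1/2}\le C\Delta(0)\MM_0(z)$. All constants stay bounded as $\Delta(0)\to0$, so that $\J_0(z)-\J_0(1)\ge\frac12\MM_0(z)$ for small $\Delta(0)$.
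\end{proof}

\section{Sharp-interface limit of the optimality conditions}\label{s.limit}

The bound $K$ in Theorem \ref{t.main} is uniform in $z$ and $\delta$. This allows us to let $\delta\to0$.

\begin{theorem}[Convergence of the optimality conditions]\label{t.limit}
Assume \eqref{F} and let $0<\delta_k\to0$. Let $z_k$ be local minimizers of $\J_{\delta_k}$ with values in $[0,1]$, and let $\bar y_k$ be adjoint states given by Theorem \ref{t.main}. Suppose that
\begin{equation}\label{energy}
z_k\to z\in Z_0\ \text{ in }L^1(\Om),\qquad\MM_{\delta_k}(z_k)\to\MM_0(z).
\end{equation}
Then a subsequence of $\bar y_k$ converges weakly$^*$ in $L^\infty(0,T;X)$. Its limit satisfies \eqref{A1}--\eqref{A3} and \eqref{D2} for the phase $z$ and $\delta=0$. Every sequence of global minimizers has a subsequence which fulfills these assumptions.
\end{theorem}

\begin{proof}
By Lemma \ref{l.conv} the evolutions converge strongly in $H^1(0,T;Y\times Q)$. The fields $\br_k$ and the material coefficients converge boundedly in measure. We integrate \eqref{A1}--\eqref{A3} against bounded test functions. In these equations and in \eqref{D2}, the adjoint state is then multiplied only by factors which converge strongly in $L^2((0,T)\times\Om)$. All bulk terms therefore pass to the limit.

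For the interfacial term we use the argument of Luckhaus and Modica \cite{LM}. Set
\[
A_k:=\sqrt{\delta_k}\,|\nabla z_k|,\qquad B_k:=\frac{z_k(1-z_k)}{\sqrt{\delta_k}},\qquad\psi_k:=\frac{z_k^2}2-\frac{z_k^3}3 .
\]
Then $\psi_k\to z/6$ in $L^1(\Om)$ and $\frac12(A_k^2+B_k^2)=|\nabla\psi_k|+\frac12(A_k-B_k)^2$. Lower semicontinuity and \eqref{energy} show that $\int_\Om|\nabla\psi_k|\di x\to\MM_0(z)$ and $A_k-B_k\to0$ in $L^2(\Om)$. Hence both $A_k^2-|\nabla\psi_k|$ and $B_k^2-|\nabla\psi_k|$ tend to $0$ in $L^1(\Om)$. With $\nu_k:=\nabla\psi_k/|\nabla\psi_k|$ we obtain
\[
\partial\MM_{\delta_k}(z_k)[\xi]=\int_\Om\big(\Div\xi-(\nu_k\otimes\nu_k)\cdot\nabla\xi\big)|\nabla\psi_k|\di x+o(1).
\]
Since $\psi_k\to z/6$ strictly in $BV(\Om)$, Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} shows that this converges to $\partial\MM_0(z)[\xi]$.

Finally, global minimizers take values in $[0,1]$ and converge in $L^1(\Om)$, along a subsequence, to some $z\in Z_0$ \cite[Propositions 3.2 and 4.2]{AS}. We compare them with a Modica--Mortola recovery sequence for $z$ \cite{MM}. By Lemma \ref{l.conv}, the compliances of both sequences converge to $\mathcal C(z)$, whence $\limsup_k\MM_{\delta_k}(z_k)\le\MM_0(z)$. The Modica--Mortola lower bound then gives \eqref{energy}.
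\end{proof}

\end{document}
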